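\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\su}{\mathsf{u}}

\begin{document}

\title[Quantization of star-triangle maps]
{Quantization of the Electrical and Ising Star-Triangle Maps
and Their Boundary Analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We quantize the electrical and the Ising star-triangle maps, the solutions of the
functional tetrahedron equation that underlie the discrete BKP and CKP equations.
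For each map we give a nontrivial $q$-deformation of the associated linear operator
that satisfies the tetrahedron equation for all $q$, together with a boundary operator
that satisfies the 3D reflection equation.
Both deformations come from the $q$-oscillator solution through changes of basis
that are singular at $q=1$.
The proof uses a star product on $U_q^+$ and the continuous $q$-Hermite polynomials.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Background}

The tetrahedron equation (TE) \cite{Z80} and the 3D reflection equation (3DRE)
\cite{IK97} are the local conditions for integrability in three dimensions, in the bulk
and at a boundary. With the spaces labelled as in \cite{IK25}, they read
\begin{align}
R_{456}R_{236}R_{135}R_{124}&=R_{124}R_{135}R_{236}R_{456},\label{te}\\
R_{457}K_{4689}K_{2379}R_{258}R_{178}K_{1356}R_{124}
&=R_{124}K_{1356}R_{178}R_{258}K_{2379}K_{4689}R_{457}.\label{re}
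\end{align}
In a \emph{functional} solution, $R$ and $K$ are maps of three and four variables.
In a \emph{quantum} solution they are linear operators on tensor products.

Two of the best known functional solutions of the TE are the star-triangle
transformations of electrical networks and of the Ising model \cite{Ka96,KKS98}.
Kashaev related them to Miwa's discrete BKP equation and to the equation now called
discrete CKP. The electrical map has a boundary analogue \cite{LP15,Y21}.

The general scheme of \cite{KKS98} contains both maps, but only another special case
was quantized there. The quantum solutions obtained from $q$-oscillators
\cite{KV94,BS06,BMS08,KO12} and from quantum cluster algebras \cite{IKSTY,IK25} have
as their usual classical limits symplectic maps with \emph{two} variables per site.
The star-triangle maps have \emph{one} variable per site. They arise from larger systems
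by constraints, such as equating the two classical oscillator variables, which cannot be
imposed on noncommuting operators. To our knowledge, no quantum deformation of either map
has been given. In this paper we construct such deformations, in the precise sense below,
in the bulk and at the boundary.

\subsection{Quantized star-triangle maps}\label{ss:main}

The electrical map $\varphi^{(2)}:(a,b,c)\mapsto(a',b',c')$ is
\begin{equation}\label{el}
a'=\frac{ab}{a+c-abc},\qquad b'=a+c-abc,\qquad c'=\frac{bc}{a+c-abc}.
\end{equation}
It sends the star with conductances $(1/a,-b,1/c)$ to the triangle with conductances
$(-a',1/b',-c')$. Multiplying all variables by $\sqrt{-1}$ gives the subtraction-free form.
The Ising map $\varphi^{(0)}$, written in angle variables, is
\begin{equation}\label{is}
\begin{gathered}
\cos b'=\cos a\cos c-\sin a\cos b\sin c,\\
\cot a'=\frac{\cos a\sin c+\sin a\cos b\cos c}{\sin a\sin b},\qquad
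\cot c'=\frac{\sin a\cos c+\cos a\cos b\sin c}{\sin b\sin c}.
\end{gathered}
\end{equation}
For $\nu\in\{2,0\}$, the map $\varphi^{(\nu)}$ fixes $(\theta,\theta,\theta)$, where
$\theta=1$ if $\nu=2$ and $\theta=\pi/2$ if $\nu=0$.
The boundary maps $\psi^{(\nu)}$ are defined in \S\ref{sec:cl}.
They fix $(\theta,\theta,\theta,\theta)$.

Let $\varphi$ be a germ of a map of $\C^N$ fixing $\boldsymbol\theta=(\theta,\dots,\theta)$.
Define a linear operator $\widehat\varphi$ on $\C[s_1,\dots,s_N]$ by expanding
\begin{equation}\label{hat}
\widehat\varphi\,(\e^{\mathbf a\cdot\mathbf s})
=\e^{(\varphi(\boldsymbol\theta+\mathbf a)-\boldsymbol\theta)\cdot\mathbf s}
\end{equation}
in powers of $\mathbf a$. It is the transpose of the substitution of $\varphi$ into Taylor
series. The assignment $\varphi\mapsto\widehat\varphi$ is injective and respects composition,
so it turns functional solutions into operator solutions.

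Let $\KK=\C(q^{1/2})$, and let $\OO\subset\KK$ be the ring of functions regular at
$q^{1/2}=1$. By a \emph{quantization} of a functional solution $\varphi$ we mean an operator
solution with matrix elements in $\OO$ whose value at $q=1$ is $\widehat\varphi$.
We call it \emph{trivial} if one change of basis over $\KK$, made at every site, removes
its dependence on $q$.

Let $F=\bigoplus_{n\ge0}\KK|n\rangle$. Let $R\in\mathrm{End}(F^{\otimes3})$ and
$K\in\mathrm{End}(F^{\otimes4})$ be the 3D $R$ and the 3D $K$ of \cite{KV94,BS06,KO12},
normalized as in \eqref{RK} below. Define the continuous $q$-Hermite polynomials by
\begin{equation}\label{herm}
H_{n+1}(s;q)=sH_n(s;q)-(1-q^{-2n})H_{n-1}(s;q),\qquad H_0=1.
\end{equation}
Put $\ve_d=q^d-q^{-d}$. For $d=1,2$, introduce the isomorphisms
\[
G_d:F\to\KK[s],\qquad |n\rangle\mapsto H_n(\nu+\ve_d s;\,q^d),
\]
and set
\begin{equation}\label{def}
R^{(\nu)}=\mathrm{Ad}(G_1\otimes G_1\otimes G_1)(R),\qquad
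K^{(\nu)}=\mathrm{Ad}(G_1\otimes G_2\otimes G_1\otimes G_2)(K).
\end{equation}

\begin{theorem}\label{th:main}
Let $\nu\in\{2,0\}$.
\begin{enumerate}
\item[(i)] The operators $R^{(\nu)}$ and $K^{(\nu)}$ satisfy \eqref{te} and \eqref{re}.
\item[(ii)] Their matrix elements in the monomial basis belong to $\OO$, and
\[
R^{(\nu)}\big|_{q=1}=\widehat{\varphi^{(\nu)}},\qquad
K^{(\nu)}\big|_{q=1}=\widehat{\psi^{(\nu)}}.
\]
\item[(iii)] The quantization $R^{(\nu)}$ is not trivial.
\end{enumerate}
\end{theorem}

For $q\ne1$, the operators \eqref{def} are equivalent to known ones, and (i) follows from that.
The new content is (ii) and (iii). Although $G_d^{-1}$ has poles of unbounded order at $q=1$,
they all cancel in \eqref{def}. Thus a single quantum solution has both the BKP map and the
CKP map as limits. The simplest instance is
\[
R^{(\nu)}(s_2)=-qs_2+\nu q^{1/2}(s_1+s_3)+q^{1/2}\ve_1s_1s_3
+\frac{\nu(\nu q^{1/2}-1-q)}{\ve_1}.
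\]
Its last term shows that $2$ and $0$ are the only constants $\nu$ for which the limit exists.

\subsection{Method}

The operators $R$ and $K$ are transition matrices between PBW bases of $U_q^+$ in rank two
\cite{S08,KOY13}. We equip $U_q^+$ with a second associative product $*$.
It is the product of Wick polynomials in $q$-Gaussian variables \cite{BKS97}, and an instance
of the star products of Kolb and Yakimov for quantum symmetric pairs \cite{KY20}.
In type A it gives the algebra $U_q'(\mathfrak{so}_3)$ of \cite{GK91}.

Powers of a simple generator are known to be $q$-Hermite polynomials with respect to $*$
\cite{BKS97,CKY21}. We show that every PBW monomial is a $*$-product of $q$-Hermite polynomials
in the root vectors. Hence $R^{(\nu)}$ and $K^{(\nu)}$ reorder monomials in the shifted and
rescaled root vectors. These vectors generate an $\OO$-form that specializes to
$U(\mathfrak{sl}_2)$ or $U(\mathfrak{gl}_2)$. There, reordering exponentials is the
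star-triangle transformation.

\subsection{Outlook}

Our limit is algebraic: it concerns matrix elements, and it recovers each map through its Taylor
series at a fixed point. It would be interesting to have an analytic version, in which integral
kernels concentrate on the graph of the map for positive conductances or couplings.
We do not address this here.

\subsection{Outline of the paper}

In \S\ref{sec:cl} we describe the classical maps by $2\times2$ matrices.
In \S\ref{sec:pbw} we recall $R$ and $K$.
The star product is studied in \S\ref{sec:star}.
In \S\ref{sec:lim} we take the limit and complete the proof of Theorem~\ref{th:main}.

\section{Star-triangle maps and their boundary analogues}\label{sec:cl}

We treat two cases in parallel: type A for the bulk, where we set $m=1$, and type C for the
boundary, where $m=2$. The \emph{letters} are $x<z<y$ in type A and $x<u<z<y$ in type C.
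We put $d(x)=d(z)=1$, $d(y)=m$ and $d(u)=2$.

Let $\mathbf i,\mathbf j,\mathbf k\in\mathfrak{sl}_2(\C)$ be quaternion units, and let
$N(a,b)=\left(\begin{smallmatrix}-ab&a^2\\-b^2&ab\end{smallmatrix}\right)$.
For $v,w\in\C^2$ and $g\in SL_2$ one has
\begin{equation}\label{N}
gN(v)g^{-1}=N(gv),\qquad [N(v),N(w)]=\det(v,w)\bigl(N(v+w)-N(v)-N(w)\bigr).
\end{equation}
Define matrices by the following table, where $1$ is the identity matrix.
\[
\begin{array}{c|cc|cc}
 &\text{A},\ \nu=2&\text{C},\ \nu=2&\text{A},\ \nu=0&\text{C},\ \nu=0\\ \hline
X&N(1,0)&N(1,0)+1&\mathbf i/2&\mathbf i\\
Y&N(0,1)&2N(0,1)&\mathbf j/2&1+\mathbf j/2\\
Z&N(1,1)&N(1,2)+1&\mathbf k/2&\mathbf k\\
Z'&N(1,-1)&N(1,-2)+1&-\mathbf k/2&-\mathbf k\\
U& &2N(1,1)& &1-\mathbf j/2\\
U'& &2N(1,-1)& &1-\mathbf j/2
\end{array}
\]
The lists $(X,U,Z,Y)$ and $(Y,Z',U',X)$ are bases of $\mathfrak g=\mathfrak{gl}_2$ in type C.
With $U,U'$ omitted, they are bases of $\mathfrak g=\mathfrak{sl}_2$ in type A.
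Consider the triples
\begin{equation}\label{tr}
(a,b,c)\in
\begin{cases}
\{(x,y,z),(y,z,x),(z,x,y)\}&\text{in type A},\\
\{(x,y,z),(y,z,x),(u,x,z),(z,u,x)\}&\text{in type C}.
\end{cases}
\end{equation}
The next lemma is checked directly from \eqref{N} and the quaternion relations.

\begin{lemma}\label{le:mat}
\textup{(i)} If $A,B,C$ are the matrices corresponding to a triple \eqref{tr}, then
\begin{equation}\label{lie1}
[A,B]=C-\tfrac\nu2\bigl(d(a)A+d(b)B\bigr).
\end{equation}
In type C, the remaining two brackets are
\begin{equation}\label{lie2}
[X,Z]=2(U-Y),\qquad [Y,U]=\nu(X-Z).
\end{equation}
Moreover $Z'=[Y,X]+\frac\nu2(X+mY)$ and, in type C, $U'=Y+\frac12[Z',X]$.

\textup{(ii)} Let $g=\e^{\theta X}$ and $h=\e^{\theta Y}$, and write $g\cdot A=gAg^{-1}$.
In type A, we have $ghg=hgh$ and
\[
(g\cdot Y,\ gh\cdot X)=(Z,Y),\qquad (h\cdot X,\ hg\cdot Y)=(Z',X).
\]
In type C, we have $ghgh=hghg$ and
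\[
(g\cdot Y,\ gh\cdot X,\ ghg\cdot Y)=(U,Z,Y),\qquad
(h\cdot X,\ hg\cdot Y,\ hgh\cdot X)=(Z',U',X).
\]
\end{lemma}

We define $\varphi^{(\nu)}$ and $\psi^{(\nu)}$ as the maps $\mathbf t\mapsto\mathbf t'$
determined near $\boldsymbol\theta$ by
\begin{align}
\e^{t_1X}\e^{t_2Y}\e^{t_3X}&=\e^{t_3'Y}\e^{t_2'X}\e^{t_1'Y}&&\text{(type A)},\label{fa}\\
\e^{t_1X}\e^{t_2Y}\e^{t_3X}\e^{t_4Y}&=\e^{t_4'Y}\e^{t_3'X}\e^{t_2'Y}\e^{t_1'X}
&&\text{(type C)},\label{fc}
\end{align}
respectively. Put $t_i=\theta+a_i$ and $t_i'=\theta+a_i'$. By Lemma~\ref{le:mat}(ii), these
equations are equivalent to
\begin{equation}\label{fac}
\begin{split}
\e^{a_1X}\e^{a_2Z}\e^{a_3Y}&=\e^{a_3'Y}\e^{a_2'Z'}\e^{a_1'X},\\
\e^{a_1X}\e^{a_2U}\e^{a_3Z}\e^{a_4Y}&=\e^{a_4'Y}\e^{a_3'Z'}\e^{a_2'U'}\e^{a_1'X}.
\end{split}
\end{equation}
Each side is a coordinate system on the group near the identity. Hence the germs are well
defined and fix $\boldsymbol\theta$.

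Comparing entries in \eqref{fa} gives \eqref{el} for $\nu=2$. For $\nu=0$, the same comparison in
the adjoint representation gives \eqref{is}. If $\mathbf i$ and $\mathbf j$ are realized as
$\sqrt{-1}\,\sigma^z_1\sigma^z_2$ and $\sqrt{-1}\,\sigma^x_1$, then \eqref{fa} is the operator
form of the Ising star-triangle relation. For $\nu=2$, equation \eqref{fc} gives
\[
\psi^{(2)}(a,b,c,d)=\Bigl(\frac{abc}{\pi_1},\frac{\pi_1^2}{\pi_2},\frac{\pi_2}{\pi_1},
\frac{bc^2d}{\pi_2}\Bigr),\qquad
\begin{aligned}\pi_1&=ab+ad+cd-2abcd,\\ \pi_2&=(a+c)\pi_1-abc.\end{aligned}
\]
Up to scaling, this is the type B electrical transformation of \cite{LP15}.

\section{$R$ and $K$ from PBW bases}\label{sec:pbw}

\subsection{The algebra $\U$}

Let $\alpha,\beta$ be simple roots with $(\alpha,\alpha)=2$, $(\beta,\beta)=2m$ and
$(\alpha,\beta)=-m$. Let $\U$ be the corresponding algebra $U_q^+$ over $\KK$. It has generators
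$x,y$ of weights $|x|=\alpha$ and $|y|=\beta$, subject to the $q$-Serre relations.
We use the following standard structures \cite[Chap.~1]{L93}.
\begin{itemize}
\item There is a coassociative algebra map $\Delta:\U\to\U\otimes\U$ for which $x,y$ are
primitive. Here $(a\otimes b)(c\otimes f)=q^{-(|b|,|c|)}ac\otimes bf$.
We write $\Delta a=\sum a_{(1)}\otimes a_{(2)}$.
\item There is a symmetric bilinear form, for which distinct weight spaces are orthogonal, with
$(1,1)=1$ and $(ab,c)=\sum(a,c_{(1)})(b,c_{(2)})$.
We normalize it by $(x,x)=1-q^{-2}$ and $(y,y)=1-q^{-2m}$.
\item The anti-involution $\sigma$ fixing $x$ and $y$ satisfies
$\Delta\sigma(a)=\sum\sigma(a_{(2)})\otimes\sigma(a_{(1)})$.
\end{itemize}

The other root vectors are
\begin{equation}\label{zu}
z=\frac{q^{m/2}xy-q^{-m/2}yx}{\ve_m},\qquad u=\frac{xz-zx}{\ve_1}\quad\text{(type C only)}.
\end{equation}
We set $z'=\sigma(z)$ and $u'=\sigma(u)$. The Serre relations give
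\begin{equation}\label{rel}
\begin{aligned}
\text{A}:&\quad yz=q^{-1}zy,\quad zx=q^{-1}xz,\\
\text{C}:&\quad yz=q^{-2}zy,\quad ux=q^{-2}xu,\quad yu=uy-\ve_2z^2,\quad zu=q^{-2}uz.
\end{aligned}
\end{equation}
In each line, the first two formulas are the Serre relations themselves. The last two in type C
follow from them and \eqref{zu}. From \eqref{zu} we also find
\begin{equation}\label{cop}
\begin{split}
\Delta z&=z\otimes1+q^{m/2}\,y\otimes x+1\otimes z,\\
\Delta u&=u\otimes1+(q+q^{-1})\,z\otimes x+q^2\,y\otimes x^2+1\otimes u.
\end{split}
\end{equation}

\subsection{Transition matrices}

The operators $R$ and $K$ are defined by the change of PBW basis:
\begin{equation}\label{RK}
\begin{aligned}
x^iz^jy^k&=\sum R^{abc}_{ijk}\,y^cz'^{\,b}x^a,&
R|i,j,k\rangle&=\sum R^{abc}_{ijk}|a,b,c\rangle,\\
x^iu^jz^ky^l&=\sum K^{abcd}_{ijkl}\,y^dz'^{\,c}u'^{\,b}x^a,&
K|i,j,k,l\rangle&=\sum K^{abcd}_{ijkl}|a,b,c,d\rangle.
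\end{aligned}
\end{equation}
They preserve weights, so the sums are finite. Their entries lie in $\Q(q^{1/2})$.

\begin{proposition}[\cite{S08,KOY13}]\label{pr:te}
The operators $R$ and $K$ satisfy \eqref{te} and \eqref{re}.
\end{proposition}

\begin{proof}
We recall the argument in order to account for our normalization. In type $A_3$ or $C_3$, a reduced
word of the longest element gives Lusztig's root vectors $E_\gamma$, defined with the
automorphisms $T''_{i,1}$ of \cite{L93}. Put $d_\gamma=(\gamma,\gamma)/2$, and let $\ell$ be the
linear form with $\ell(\gamma)=d_\gamma$ on simple roots. Set
\[
e_\gamma=\ve_{d_\gamma}\,q^{(\ell(\gamma)-d_\gamma)/2}E_\gamma .
\]
In rank two, this rule gives exactly $x,y,z,u,z',u'$. The ordered monomials in the $e_\gamma$
identify $U_q^+$ with a tensor power of $F$, with one factor for each positive root.

A commutation move does not change this identification. The root vectors involved in a braid move
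are the images of those in rank two under an automorphism $T_w$, multiplied by
$q^{(\ell(w\gamma)-\ell(\gamma))/2}$. This factor is multiplicative in $\gamma$, so it cancels from
the homogeneous relations \eqref{RK}. Thus a braid move acts by $R$ or $K$.

Number the roots by the word $123121$ in $A_3$ and by $123123123$ in $C_3$. The two sides of
\eqref{te}, respectively \eqref{re}, describe two sequences of moves that reverse the order of the
roots. Both are therefore the transition matrix between the same two bases.
\end{proof}

In \eqref{re}, the spaces $3,6,9$ occur only as the second or fourth index of $K$, and no other
space occurs in those positions. Conjugating by $G_2$ on these three spaces and by $G_1$ on all
others proves Theorem~\ref{th:main}(i).

\section{Star product and $q$-Hermite polynomials}\label{sec:star}

\subsection{Star product}

Put $\langle a,b\rangle=(\sigma(a),b)$, and define
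\begin{equation}\label{star}
a*b=\sum a_{(1)}\,\langle a_{(2)},b_{(1)}\rangle\,b_{(2)}\qquad(a,b\in\U).
\end{equation}
The next lemma is known in greater generality (cf.\ \cite{KY20}). We include a short proof.

\begin{lemma}\label{le:star}
The product $*$ is associative with unit $1$, and $\sigma(a*b)=\sigma(b)*\sigma(a)$.
\end{lemma}

\begin{proof}
Let $L_a$ be left multiplication by $a$. Put $\partial_ab=\sum\langle a,b_{(1)}\rangle b_{(2)}$ and
$W(a)=\sum L_{a_{(1)}}\partial_{a_{(2)}}$, so that $a*b=W(a)b$ and $W(a)1=a$.
Coassociativity gives $\partial_a\partial_b=\partial_{ab}$ and
$(\partial_a\otimes1)\Delta=\Delta\partial_a$. For $e\in\{x,y\}$ and homogeneous $a$, we have
\[
\partial_eL_a=L_{\partial_ea}+q^{-(|e|,|a|)}L_a\partial_e .
\]
We also have
$\Delta(ea)=\sum\bigl(ea_{(1)}\otimes a_{(2)}+q^{-(|e|,|a_{(1)}|)}a_{(1)}\otimes ea_{(2)}\bigr)$.
Since $W(e)=L_e+\partial_e$, these formulas yield
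\[
W(e)W(a)=W(ea)+W(\partial_ea).
\]
By induction on the weight, $W(\U)$ is the algebra generated by $W(x)$ and $W(y)$.
Hence $W(a)W(b)=W(c)$ for some $c$, and evaluation on $1$ gives $c=a*b$. This proves
associativity. The last claim follows from the formula for $\Delta\sigma$ and from
$\langle\sigma(b),\sigma(a)\rangle=\langle a,b\rangle$.
\end{proof}

\subsection{Factorization of PBW monomials}

For a letter $e$, let $H_n^*(e)$ be the polynomial $H_n(s;q^{d(e)})$ evaluated at $s=e$ in the
algebra $(\U,*)$. We use the same notation for $z'$ and $u'$, with $d(z')=1$ and $d(u')=2$.

\begin{proposition}\label{pr:h}
In type C,
\begin{align*}
x^iu^jz^ky^l&=H^*_i(x)*H^*_j(u)*H^*_k(z)*H^*_l(y),\\
y^lz'^{\,k}u'^{\,j}x^i&=H^*_l(y)*H^*_k(z')*H^*_j(u')*H^*_i(x).
\end{align*}
The same formulas hold in type A with $u$ and $u'$ omitted.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:star}, it suffices to prove the first formula. Define the slope of a nonzero
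weight $i\alpha+j\beta$ to be $j/i\in[0,\infty]$. The letters are ordered by increasing slope.
By \eqref{cop}, in every term of $\Delta e$ other than $e\otimes1$ and $1\otimes e$, the left
factor has strictly larger slope than $e$, and the right factor has strictly smaller slope.

Let $a$ be a product of letters of slope $\le r$, and $b$ a product of letters of slope $>r$.
Then every nonscalar $a_{(2)}$ has slope $\le r$, and every nonscalar $b_{(1)}$ has slope $>r$.
Their weights cannot agree, so $a*b=ab$. It remains to show that $e^n=H_n^*(e)$ for each letter $e$.

Let $e$ have slope $r$, and put $d=d(e)$. Every nonscalar left factor of $\Delta(e^n)$ has slope
$\ge r$. Hence only the terms $e\otimes1$ and $1\otimes e$ of $\Delta e$ contribute to $e*e^n$.
To obtain a left factor of weight $|e|$ in $(\Delta e)^n$, one must choose $e\otimes1$ once and
$1\otimes e$ in all other places. These choices add up to
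$\sum_{k=0}^{n-1}q^{-2dk}\,e\otimes e^{n-1}$. Therefore
\[
e*e^n=e^{n+1}+\langle e,e\rangle\,\frac{1-q^{-2dn}}{1-q^{-2d}}\,e^{n-1}.
\]
This is the recursion \eqref{herm}, provided that $\langle e,e\rangle=1-q^{-2d}$.
For $x$ and $y$, this holds by definition. For $z$ and $u$, \eqref{zu} and \eqref{cop} give
\begin{align*}
\langle z,z\rangle&=\frac{q^{m/2}(yx,z)}{\ve_m}=\frac{q^m(y,y)(x,x)}{\ve_m}=1-q^{-2},\\
\langle u,u\rangle&=\frac{(z'x,u)}{\ve_1}
=\frac{(q+q^{-1})\langle z,z\rangle(x,x)}{\ve_1}=1-q^{-4}.\qedhere
\end{align*}
\end{proof}

\subsection{Commutation relations}

\begin{lemma}\label{le:com}
For each triple $(a,b,c)$ in \eqref{tr},
\begin{equation}\label{c1}
q^{m/2}\,a*b-q^{-m/2}\,b*a=\ve_m\,c.
\end{equation}
In type C, one also has
\begin{equation}\label{c2}
x*z-z*x=\ve_1(u-y),\qquad y*u-u*y=\ve_2(x*x-z*z).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{pr:h}, $a*b=ab$ for letters $a<b$, and $x*x-z*z=x^2-z^2$.
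From \eqref{cop} and \eqref{star} we obtain
\[
y*x=yx,\qquad y*z=yz+q^{-m/2}\ve_m\,x,\qquad z*x=zx+q^{m/2-1}\ve_1\,y.
\]
In type C we obtain in addition
\[
u*x=ux+q^{-1}\ve_2\,z,\qquad z*u=zu+q^{-1}\ve_2\,x,\qquad y*u=yu+\ve_2\,x^2.
\]
The lemma now follows from \eqref{zu} and \eqref{rel}.
\end{proof}

\section{Classical limits}\label{sec:lim}

\subsection{Regularity at $q=1$}

Fix $\nu\in\{2,0\}$. For each letter $a$, put $\mathsf a=(a-\nu)/\ve_{d(a)}$. Set
$\sz'=\sigma(\sz)$ and $\su'=\sigma(\su)$. \emph{Products of these sans-serif elements are always
$*$-products}, and we omit the symbol $*$.

By Proposition~\ref{pr:h}, the monomials $\sx^i\su^j\sz^k\sy^l$ form a $\KK$-basis of $\U$, and so
do the monomials $\sy^l\sz'^{\,k}\su'^{\,j}\sx^i$. Combining that proposition with \eqref{def} and
\eqref{RK}, we find
\begin{equation}\label{key}
K^{(\nu)}(s_1^is_2^js_3^ks_4^l)=\sum C_{abcd}\,s_1^as_2^bs_3^cs_4^d
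\iff
\sx^i\su^j\sz^k\sy^l=\sum C_{abcd}\,\sy^d\sz'^{\,c}\su'^{\,b}\sx^a .
\end{equation}
The same holds for $R^{(\nu)}$ in type A, with $\su$ and $\su'$ omitted.

Put $\kappa=q^{m/2}+q^{-m/2}$. Substituting $a=\nu+\ve_{d(a)}\mathsf a$ into \eqref{c1} and
\eqref{c2} gives
\begin{gather}
q^{m/2}\mathsf a\mathsf b-q^{-m/2}\mathsf b\mathsf a
=\mathsf c-\frac{\nu}{\kappa\,\ve_1}\bigl(\ve_{d(a)}\mathsf a+\ve_{d(b)}\mathsf b\bigr)
+\frac{\nu(\kappa-\nu)}{\kappa\,\ve_1},\label{r1}\\
[\sx,\sz]=\frac{\ve_2}{\ve_1}(\su-\sy),\qquad
[\sy,\su]=\frac{\ve_1}{\ve_2}\bigl(2\nu(\sx-\sz)+\ve_1(\sx^2-\sz^2)\bigr).\label{r2}
\end{gather}
The function $\kappa-2$ has a double zero at $q=1$. Hence, for $\nu\in\{2,0\}$, all coefficients in
\eqref{r1} and \eqref{r2} lie in $\OO$, and the constant term of \eqref{r1} vanishes at $q=1$.

\begin{lemma}\label{le:M}
Let $M$ be the $\OO$-subalgebra of $(\U,*)$ generated by $\sx$ and $\sy$.
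Both families of monomials in \eqref{key} are $\OO$-bases of $M$.
\end{lemma}

\begin{proof}
Relation \eqref{r1} for the triple $(x,y,z)$ shows that $\sz\in M$. The first relation in
\eqref{r2} then shows that $\su\in M$.

Give the letters $x,y,z,u$ the heights $1,1,2,3$. Order words first by total height, and then
lexicographically with respect to $x<u<z<y$. This is a well-ordering compatible with concatenation.
For each pair of letters $a>b$, one of the relations \eqref{r1}, \eqref{r2} expresses
$\mathsf a\mathsf b$ as an $\OO$-linear combination of smaller words.
Hence the monomials $\sx^i\su^j\sz^k\sy^l$ span $M$. They are independent over $\KK$, so they form
an $\OO$-basis. Since $\sigma(M)=M$, the second family is an $\OO$-basis as well.
\end{proof}

By \eqref{key} and Lemma~\ref{le:M}, the matrix elements of $R^{(\nu)}$ and $K^{(\nu)}$ belong to
$\OO$.

\subsection{The value at $q=1$}

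Let $M_1=M/(q^{1/2}-1)M$. In $M_1$, the relations \eqref{r1} and \eqref{r2} become \eqref{lie1} and
\eqref{lie2}, which list all brackets among the basis elements of $\mathfrak g$. Thus there is an
algebra map $U(\mathfrak g)\to M_1$ sending $X,U,Z,Y$ to $\sx,\su,\sz,\sy$. By Lemma~\ref{le:M}, it
sends a PBW basis to a basis, so it is an isomorphism.

Apply $\sigma$ to \eqref{r1} for the triple $(x,y,z)$, and to the first relation in \eqref{r2}.
In $M_1$ this gives
\[
\sz'=[\sy,\sx]+\tfrac\nu2(\sx+m\sy),\qquad \su'=\sy+\tfrac12[\sz',\sx].
\]
By Lemma~\ref{le:mat}(i), the elements $\sz'$ and $\su'$ therefore correspond to $Z'$ and $U'$.

By the Baker--Campbell--Hausdorff formula, the matrix identities \eqref{fac} also hold in
$U(\mathfrak g)[[\mathbf a]]$, with $\mathbf a'$ regarded as a power series in $\mathbf a$.
In type C, this means that
\[
\e^{a_1\sx}\e^{a_2\su}\e^{a_3\sz}\e^{a_4\sy}
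=\e^{a_4'\sy}\e^{a_3'\sz'}\e^{a_2'\su'}\e^{a_1'\sx}\quad\text{in }M_1[[\mathbf a]],
\qquad \mathbf a'=\psi^{(\nu)}(\boldsymbol\theta+\mathbf a)-\boldsymbol\theta .
\]
By \eqref{key}, the operator $K^{(\nu)}|_{q=1}$ sends $\e^{\mathbf a\cdot\mathbf s}$ to
$\e^{\mathbf a'\cdot\mathbf s}$. This is the definition \eqref{hat} of $\widehat{\psi^{(\nu)}}$.
In the same way, the first identity in \eqref{fac} gives
$R^{(\nu)}|_{q=1}=\widehat{\varphi^{(\nu)}}$. This proves Theorem~\ref{th:main}(ii).

\subsection{Nontriviality}

Let $V$ be a $\KK$-vector space and $T\in\mathrm{End}(V^{\otimes3})$. Let $\Lambda(T)$ be the set of
$\lambda\in\KK$ for which there are linearly independent $v,w\in V$ such that
\begin{gather}
T(f\otimes v\otimes v)=f\otimes v\otimes v\quad\text{for all }f\in V,\label{v}\\
T(v\otimes w\otimes v)-\lambda\,v\otimes w\otimes v\in V\otimes v\otimes V.\label{w}
\end{gather}
This set does not depend on a choice of basis in $V$. In particular
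$\Lambda(R^{(\nu)})=\Lambda(R)$.

\begin{lemma}\label{le:L}
We have $-q\in\Lambda(R)\subset\Q(q^{1/2})$.
\end{lemma}

\begin{proof}
By \eqref{zu}, $z=q^{1/2}yx-qz'$ in type A. Hence $v=|0\rangle$, $w=|1\rangle$ and $\lambda=-q$
satisfy \eqref{v} and \eqref{w}.

Conversely, suppose that $v,w,\lambda$ satisfy these conditions. Let $n$ be the largest integer
for which $|n\rangle$ occurs in $v$. Take $f=|0\rangle$ in \eqref{v}. The component of weight
$n\alpha+2n\beta$ gives $z^ny^n=y^nz'^{\,n}$ for the ordinary product of $\U$. The quantum plane
$yx=qxy$ is a quotient of $\U$ without zero divisors, and in it $z=0$ and $z'=q^{1/2}xy$.
Hence $n=0$.

Since $w$ is independent of $v$, some $|k\rangle$ with $k\ge1$ occurs in $w$. The coefficient of
$|0,k,0\rangle$ in \eqref{w} gives $\lambda=R^{0k0}_{0k0}\in\Q(q^{1/2})$.
\end{proof}

Suppose that $R^{(\nu)}$ had matrix elements in $\C$ with respect to some basis of $\KK[s]$.
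Then $\Lambda(R)$ would be stable under every $\C$-automorphism of $\KK$. The automorphism
$q^{1/2}\mapsto\pi q^{1/2}$ would give $-\pi^2q\in\Lambda(R)$, contradicting Lemma~\ref{le:L}.
This proves (iii) and completes the proof of Theorem~\ref{th:main}.\qed

\end{document}
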